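\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short proof of Martin's uncertainty principle]{A short proof of Martin's uncertainty principle in Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of J.~Martin's quantitative uncertainty principle in general Gelfand-Shilov spaces, for sets which are thick with respect to a density. The proof integrates a single pointwise inequality, obtained from Rolle's theorem and Lagrange interpolation. It needs no covering theorem, no good and bad balls, and no appeal to the Remez inequality of Nazarov, Sodin and Volberg. It covers the whole quasi-analytic range and gives a smaller constant, free of the factor that measures the regularity of the weight sequence.
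\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary explanation of why a function with quasi-analytic bounds on its derivatives cannot concentrate away from a thick set. The model for uncertainty principles of this kind is the theorem of Logvinenko and Sereda \cite{LS}, whose constant was sharpened by Kovrijkine \cite{Kovrijkine}: the $L^2$-norm of a band-limited function is controlled by its norm on any set that fills a fixed proportion of every ball of a given radius. If the function also decays at infinity, the radius may be allowed to grow with the centre.

\begin{definition}
Let $d\geq 1$, $0<\gamma\leq 1$ and $\rho:\rr^d\to(0,+\infty)$. A measurable set $\omega\subset\rr^d$ is called $\gamma$-thick with respect to $\rho$ when
\[
\forall x\in\rr^d,\quad |\omega\cap B(x,\rho(x))|\geq\gamma\,|B(x,\rho(x))|.
\]
Here $B(x,R)$ is the open Euclidean ball and $|\cdot|$ is the Lebesgue measure.
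\end{definition}

Martin \cite{Martin} proved an uncertainty principle with error term for such sets in general Gelfand-Shilov spaces, recalled below as Theorem~\ref{thm_martin}, and deduced null-controllability results from it. His proof follows Kovrijkine's scheme. The space is covered by balls adapted to a slowly varying metric, and the balls are sorted into good and bad ones. On each good ball, a multidimensional version of the Remez inequality of Nazarov, Sodin and Volberg \cite[Theorem~B]{NSV} is applied to a normalization of the function. Jaye and Mitkovski \cite{JM} had used that inequality in a similar way for constant densities. It carries the real difficulty. Its proof combines Bang's inequality \cite{Bang}, Lagrange interpolation, a Markov inequality for polynomials, a regularity estimate on the weight sequence which absorbs the interpolation remainder on short intervals, and a subdivision argument for long ones. The recent extensions by Rainer \cite{Rainer1,Rainer2} are built on the same result.

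Simpler arguments are known in special cases. Dicke and Seelmann \cite{DS} treat the classical spaces $S^\mu_\nu$ and densities $\rho\leq R\langle x\rangle^\delta$ with $\delta\nu+\mu<1$, without assuming that $\rho$ is Lipschitz or bounded below. They keep the covering and the good balls, and use a holomorphic extension, which general quasi-analytic functions do not have. For band-limited functions, the local estimate follows from Lagrange interpolation alone, as explained by Badalucco and Franchi \cite[Appendix~A]{BF}. This works because the remainder $\|g^{(n)}\|_{L^\infty}/n!$ is small, which is no longer true in a general quasi-analytic class.

We show that one Lagrange interpolation is nevertheless enough in the general case. If $P$ interpolates $g$ at $n$ points, then $g-P$ has $n$ zeros. It therefore obeys both the usual remainder estimate and Bang's estimate for functions with many zeros. We use the two at the same order of differentiation: the first handles the contribution of $P$, and the second that of $g$. The outcome is a pointwise inequality with an additive error. It requires no lower bound on the function, so it holds on every ball and can simply be integrated over the centres.

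Section~\ref{main_results} states Martin's theorem, the stronger form that we prove, and the one-dimensional inequality behind it. Section~\ref{proof_up} derives the uncertainty principle from this inequality, which is proved in the Appendix (Section~\ref{appendix}). Beyond calculus, the proofs use only the Sobolev embedding on the unit ball.

\section{Statement of the main results}\label{main_results}

We keep the notation of \cite{Martin}; in particular $\nn$ contains $0$. A finite or infinite sequence $\cM=(M_p)$ of positive numbers is \emph{logarithmically convex} when the quotients $M_{p-1}/M_p$ are non-increasing. By the Denjoy-Carleman theorem \cite[Section~1.3]{Hormander}, an infinite logarithmically convex sequence is \emph{quasi-analytic} exactly when
\begin{equation}\label{qa}
\sum_{p=1}^{+\infty}\frac{M_{p-1}}{M_p}=+\infty,
\end{equation}
and we use quasi-analyticity only in this form. It ensures that the \emph{Bang degree}
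\begin{equation}\label{bang}
n_{t,\cM,r}=\sup\Big\{N\in\nn:\ \sum_{-\log t<j\leq N}\frac{M_{j-1}}{M_j}<r\Big\}
\end{equation}
is finite for all $0<t\leq1$ and $r>0$. Martin's constant also involves the quantities
\[
\gamma_{\cM}(p)=\max_{1\leq j\leq p}j\Big(\frac{M_{j+1}M_{j-1}}{M_j^2}-1\Big)\geq0,
\qquad \Gamma_{\cM}(p)=4e^{4+4\gamma_{\cM}(p)}\geq 4e^4 .
\]

\subsection{Uncertainty principles in general Gelfand-Shilov spaces}

Given positive numbers $\cN=(N_{p,q})_{(p,q)\in\nn^2}$ and a density $\rho$, the space $GS_{\cN,\rho}$ consists of the functions $f\in\mathcal C^\infty(\rr^d,\cc)$ for which
\[
\|f\|_{GS_{\cN,\rho}}=\sup_{p\in\nn,\ \beta\in\nn^d}\frac{\|\rho^p\partial^\beta f\|_{L^2(\rr^d)}}{N_{p,|\beta|}}<+\infty .
\]
The main theorem of \cite{Martin} reads as follows.

\begin{theorem}[Martin {\cite[Theorem~2.2]{Martin}}]\label{thm_martin}
Assume that $\cN$ is non-decreasing in each index and that $\cM=(N_{p,p})_{p\in\nn}$ is logarithmically convex and quasi-analytic. Assume that $\rho$ is $L$-Lipschitz with $0\leq L<1$, and that $m\leq\rho(x)\leq R\langle x\rangle$ on $\rr^d$ for some $m,R>0$, where $\langle x\rangle=(1+\|x\|^2)^{1/2}$. Let $\omega$ be $\gamma$-thick with respect to $\rho$. There are constants $K=K(d,\rho)\geq1$, $K'=K'(d,\rho,\gamma)\geq1$ and $r=r(d,\rho)\geq1$ such that, for all $0<\eps\leq N_{0,0}^2$ and $f\in GS_{\cN,\rho}$,
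\[
\|f\|^2_{L^2(\rr^d)}\leq K'\Big(\frac{2d}{\gamma}\,\Gamma_{\cM}(2n)\Big)^{4n}\|f\|^2_{L^2(\omega)}+\eps\|f\|^2_{GS_{\cN,\rho}},
\]
where $n=n_{t_0,\cM,r}$ and $t_0=\eps^{1/2}/(KN_{d,d})$.
\end{theorem}

We prove the following statement.

\begin{theorem}\label{thm_main}
Let $\cM=(M_p)_{p\in\nn}$ be a non-decreasing logarithmically convex sequence satisfying \eqref{qa}. Let $\rho:\rr^d\to(0,+\infty)$ be $L$-Lipschitz with $0\leq L<1$, and set $\lambda=(1-L)^{-1}$. Let $\omega$ be $\gamma$-thick with respect to $\rho$. There is a constant $K=K(d,L)\geq1$ such that, for all $0<\eps\leq M_0^2$ and all $f\in\mathcal C^\infty(\rr^d,\cc)$ with
\[
[f]:=\sup_{\beta\in\nn^d}\frac{\|\rho^{|\beta|}\partial^\beta f\|_{L^2(\rr^d)}}{M_{|\beta|}}<+\infty,
\]
we have
\begin{equation}\label{up}
\|f\|^2_{L^2(\rr^d)}\leq(2\lambda)^d\Big(\frac{8ed}{\gamma}\Big)^{2n}\|f\|^2_{L^2(\omega)}+\eps[f]^2,
\end{equation}
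where $n=n_{t_0,\cM,r}$, $t_0=\eps^{1/2}/(KM_d)$ and $r=11d\lambda$.
\end{theorem}

Theorem~\ref{thm_martin} follows, with $K'=(2\lambda)^d$, by taking $M_p=N_{p,p}$. Indeed $[f]\leq\|f\|_{GS_{\cN,\rho}}$ and $8ed\leq2d\,\Gamma_{\cM}(2n)$. The consequences drawn from it in \cite{Martin}, including those on null-controllability, therefore need no change.

Theorem~\ref{thm_main} halves the exponent, drops the bounds on $\rho$ and removes the factor $\Gamma_{\cM}$. This factor can be large: if $M_p/M_{p-1}$ is the least power of $2$ that is at least $p$, then $\gamma_{\cM}(2n)\geq n$, so that $\Gamma_{\cM}(2n)^{4n}\geq e^{16n^2}$.

\subsection{A one-dimensional inequality with error term}

Theorem~\ref{thm_main} rests on the next proposition, in which $\|\cdot\|_\infty$ is the uniform norm on $[0,1]$.

\begin{proposition}\label{prop_1d}
Let $0\leq\ell<n$ be integers and let $(A_k)_{0\leq k\leq n}$ be a logarithmically convex sequence such that
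\begin{equation}\label{length}
\sum_{j=\ell+1}^{n}\frac{A_{j-1}}{A_j}\geq5 .
\end{equation}
If $g\in\mathcal C^n([0,1],\cc)$ satisfies $|g|\leq\delta$ on a subset of $[0,1]$ of measure at least $\theta>0$, then
\[
|g(0)|\leq2\Big(\frac{4e}{\theta}\Big)^{n-1}\delta+e^{-\ell}A_0\max_{0\leq k\leq n}\frac{\|g^{(k)}\|_\infty}{A_k}.
\]
\end{proposition}

Unlike \cite[Theorem~B]{NSV}, this inequality has an error term and is not localized to subintervals. Neither feature is a loss for Theorem~\ref{thm_main}. The proof is in Section~\ref{proof_1d}.

\section{Proof of the uncertainty principle}\label{proof_up}

In this section we deduce Theorem~\ref{thm_main} from Proposition~\ref{prop_1d}. The Sobolev embedding, Chebyshev's inequality and the choice of a ray play the same roles as in \cite{Martin}; the restriction to a ray goes back to Brudnyi and Ganzburg \cite{BG}. A standard use of Fubini's theorem takes the place of the covering.

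Write $B=B(0,1)$, $B_x=B(x,\rho(x))$ and $f_x(y)=f(x+\rho(x)y)$. For $x\in\rr^d$ and $k\in\nn$, set
\[
\delta(x)=\Big(\frac{2}{\gamma|B_x|}\int_{\omega\cap B_x}|f(z)|^2dz\Big)^{\frac12},
\qquad
S_k(x)=\sum_{|\beta|=k}\frac{k!}{\beta!}\,\|\partial^\beta f_x\|_{L^\infty(B)} .
\]

\subsection{Step 1. Averaging over the balls}

If $z\in B_x$, then $|\rho(z)-\rho(x)|\leq L\rho(x)$, and so
\begin{equation}\label{slow}
\tfrac12\rho(z)\leq\rho(x)\leq\lambda\rho(z).
\end{equation}
For fixed $z$, every $x$ with $z\in B_x$ thus lies in $B(z,\lambda\rho(z))$ and satisfies $|B_x|\geq|B(z,\rho(z)/2)|$. By Fubini's theorem, for every measurable $\psi\geq0$,
\begin{equation}\label{fubini}
\int_{\rr^d}\frac1{|B_x|}\int_{B_x}\psi(z)\,dz\,dx\leq(2\lambda)^d\int_{\rr^d}\psi(z)\,dz .
\end{equation}
The choice $\psi=\mathbf 1_\omega|f|^2$ gives
\begin{equation}\label{delta}
\|\delta\|^2_{L^2(\rr^d)}\leq\frac2\gamma(2\lambda)^d\|f\|^2_{L^2(\omega)} .
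\end{equation}
For $\alpha\in\nn^d$, the choice $\psi=|\rho^{|\alpha|}\partial^\alpha f|^2$ gives, together with \eqref{slow},
\[
\int_{\rr^d}\|\partial^\alpha f_x\|^2_{L^2(B)}dx
=|B|\int_{\rr^d}\frac{\rho(x)^{2|\alpha|}}{|B_x|}\int_{B_x}|\partial^\alpha f(z)|^2dz\,dx
\leq|B|(2\lambda)^d\big(\lambda^{|\alpha|}M_{|\alpha|}[f]\big)^2 .
\]
We combine this with the Sobolev inequality $\|u\|_{L^\infty(B)}\leq C_d\sum_{|\alpha|\leq d}\|\partial^\alpha u\|_{L^2(B)}$, see \cite[Theorem~4.12]{AF}, applied to $u=\partial^\beta f_x$. Since $\cM$ is non-decreasing and $\sum_{|\beta|=k}k!/\beta!=d^k$, there is $K_0=K_0(d,L)\geq1$ such that
\begin{equation}\label{Sk}
\forall k\in\nn,\quad\|S_k\|_{L^2(\rr^d)}\leq K_0\,2^{-k}A_k\,[f],\qquad\text{where }A_k=(2d\lambda)^kM_{k+d}.
\end{equation}

\subsection{Step 2. A pointwise estimate}

Take $K=4eK_0$ and let $t_0\in(0,1]$, $r$ and $n$ be as in the theorem. Set $\ell=\lfloor-\log t_0\rfloor$, so that
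\begin{equation}\label{small}
e^{-\ell}A_0\leq e\,t_0M_d=\frac{\eps^{1/2}}{4K_0}.
\end{equation}
The maximality of $n$ in \eqref{bang} gives $\sum_{j=\ell+1}^{n+1}M_{j-1}/M_j\geq r$, and each term is at most $1$. Hence $n>\ell$, and the logarithmically convex sequence $(A_k)$ satisfies \eqref{length}:
\[
\sum_{j=\ell+1}^{n}\frac{A_{j-1}}{A_j}=\frac1{2d\lambda}\sum_{j=\ell+d+1}^{n+d}\frac{M_{j-1}}{M_j}\geq\frac{r-d}{2d\lambda}\geq5 .
\]

Fix $x\in\rr^d$. By Chebyshev's inequality, the part of $\omega\cap B_x$ where $|f|>\delta(x)$ has measure at most $\frac\gamma2|B_x|$; it is a null set if $\delta(x)=0$. As $\omega$ is $\gamma$-thick, the set $E=\{y\in B:|f_x(y)|\leq\delta(x)\}$ satisfies, in polar coordinates,
\[
\frac\gamma2|B|\leq|E|\leq\int_{\mathbb S^{d-1}}\big|\{t\in[0,1]:t\sigma\in E\}\big|\,d\sigma .
\]
The sphere has total measure $d|B|$, so the integrand is at least $\theta=\gamma/(2d)$ for some $\sigma$. The function $g(t)=f_x(t\sigma)$ then satisfies $|g|\leq\delta(x)$ on a set of measure at least $\theta$. Moreover $g(0)=f(x)$ and $\|g^{(k)}\|_\infty\leq S_k(x)$. Proposition~\ref{prop_1d} and \eqref{small} yield
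\begin{equation}\label{pointwise}
\forall x\in\rr^d,\quad|f(x)|\leq2\Big(\frac{8ed}{\gamma}\Big)^{n-1}\delta(x)+\frac{\eps^{1/2}}{4K_0}\sum_{k=0}^n\frac{S_k(x)}{A_k}.
\end{equation}

\subsection{Step 3. Integration}

By \eqref{Sk}, the last term in \eqref{pointwise} has $L^2(\rr^d)$-norm at most $\frac12\eps^{1/2}[f]$. Using $(a+b)^2\leq2a^2+2b^2$ and \eqref{delta}, we obtain
\[
\|f\|^2_{L^2(\rr^d)}\leq\frac{16}\gamma(2\lambda)^d\Big(\frac{8ed}{\gamma}\Big)^{2n-2}\|f\|^2_{L^2(\omega)}+\frac\eps2[f]^2 .
\]
Since $16/\gamma\leq(8ed/\gamma)^2$, this proves \eqref{up}. \qed

\section{Appendix}\label{appendix}

Throughout this section, $\ell$, $n$ and $(A_k)_{0\leq k\leq n}$ are as in Proposition~\ref{prop_1d}.

\subsection{Functions with many zeros}

The next lemma joins two known estimates. The bound with $1/k!$ is the classical interpolation remainder. The other is a form of Bang's theorem on the number of zeros (\cite{Bang}, see also \cite[Theorem~A]{NSV}), and the points $z_k$ below come from his argument. In place of his Taylor expansions and level crossings we use a finite induction, in the spirit of the proofs of the Denjoy-Carleman theorem in \cite{Cohen} and \cite[Section~1.3]{Hormander}.

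\begin{lemma}\label{lem_zeros}
If $\phi\in\mathcal C^n([0,1],\rr)$ vanishes at $n$ distinct points, there exists $0\leq k\leq n$ such that
\[
|\phi(0)|\leq\min\Big(\frac1{k!},\ \frac{e^{-\ell}A_0}{A_k}\Big)\,\|\phi^{(k)}\|_\infty .
\]
\end{lemma}

\begin{proof}
Starting from the $n$ zeros of $\phi$, Rolle's theorem gives successively, for $1\leq k<n$, a set of $n-k$ zeros of $\phi^{(k)}$ interlacing those chosen for $\phi^{(k-1)}$. Let $z_k$ be the smallest chosen zero of $\phi^{(k)}$, and put $z_n=1$, so that $z_0\leq z_1\leq\dots\leq z_n$. Define $u_k=|\phi^{(k)}|$ on $[0,z_k]$ and $u_k=0$ on $(z_k,+\infty)$. For $k<n$, the function $u_k$ vanishes on $[z_k,+\infty)$, and
\begin{equation}\label{step}
\forall t,h\geq0,\quad u_k(t)\leq u_k(t+h)+\int_t^{t+h}u_{k+1}(s)\,ds .
\end{equation}
This is trivial if $t\geq z_k$. Otherwise it follows by integrating $\phi^{(k+1)}$ from $t$ to $\min(t+h,z_k)$, since $z_k\leq z_{k+1}$.

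Taking $h=1-t$ in \eqref{step} gives $u_k(t)\leq\int_t^1u_{k+1}$ on $[0,1]$. By iteration,
\begin{equation}\label{factorial}
\forall\,0\leq k\leq n,\quad|\phi(0)|=u_0(0)\leq\frac{\|\phi^{(k)}\|_\infty}{k!}.
\end{equation}

We now use \eqref{step} with the non-increasing steps $h_j=A_{j-1}/(5A_j)$, $1\leq j\leq n$. Set $\tau_j=h_{\ell+1}+\dots+h_j$ for $\ell\leq j\leq n$, so that $\tau_\ell=0$, and $\tau_n\geq1$ by \eqref{length}. With $\Lambda=\max_{0\leq k\leq n}\|\phi^{(k)}\|_\infty/A_k$, we claim that
\begin{equation}\label{claim}
\forall\,\ell\leq j\leq n,\ \forall\,0\leq k\leq j,\ \forall t\geq\tau_j,\quad u_k(t)\leq\Lambda e^{k-j}A_k .
\end{equation}
For $k=j$ this holds by the definition of $\Lambda$, and for $k<j=n$ it holds because $u_k$ vanishes on $[1,+\infty)$. For $k<j<n$ we argue by descending induction on $k+j$. Apply \eqref{step} with $h=h_{j+1}$, and then \eqref{claim} for the pairs $(k,j+1)$ and $(k+1,j)$. Since $h_{j+1}A_{k+1}\leq h_{k+1}A_{k+1}=A_k/5$, we get
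\[
u_k(t)\leq\Lambda e^{k-j-1}A_k+h_{j+1}\Lambda e^{k+1-j}A_{k+1}\leq\Big(\frac1e+\frac e5\Big)\Lambda e^{k-j}A_k .
\]
As $\frac1e+\frac e5<1$, the claim follows. Its case $j=\ell$, $k=0$, $t=0$ is $|\phi(0)|\leq e^{-\ell}A_0\Lambda$. In view of \eqref{factorial}, any index $k$ at which the maximum $\Lambda$ is attained has the required property.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_1d}}\label{proof_1d}

After multiplying $g$ by a constant of modulus one so that $g(0)\geq0$, and taking the real part, we may assume that $g$ is real-valued.

We begin with the classical interpolation at well-spaced nodes, as in \cite[proof of (4.1)]{NSV}. The set $F=\{t\in[0,1]:|g(t)|\leq\delta\}$ is compact and $|F|\geq\theta$. Let $x_1=\min F$, and let $x_{i+1}$ be the first point of $F$ in $[x_i+\theta/n,+\infty)$. This produces points $x_1<\dots<x_n$, because fewer than $n$ intervals of length $\theta/n$ cannot cover $F$. They satisfy $|x_i-x_j|\geq|i-j|\theta/n$. Consider
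\[
P(t)=\sum_{i=1}^ng(x_i)\prod_{j\neq i}\frac{t-x_j}{x_i-x_j}.
\]
On $[0,1]$, the $k$-th derivative of $\prod_{j\neq i}(t-x_j)$ is bounded by $k!\binom{n-1}{k}\leq k!\,2^{n-1}$. Therefore, for every $k\in\nn$,
\begin{equation}\label{poly}
\frac{\|P^{(k)}\|_\infty}{k!}\leq\delta\Big(\frac{2n}\theta\Big)^{n-1}\sum_{i=1}^n\frac1{(i-1)!\,(n-i)!}
=\frac{\delta}{(n-1)!}\Big(\frac{4n}\theta\Big)^{n-1}\leq\Big(\frac{4e}\theta\Big)^{n-1}\delta,
\end{equation}
where we used $n^{n-1}/(n-1)!=\prod_{j=1}^{n-1}(1+1/j)^j\leq e^{n-1}$.

The function $\phi=g-P$ vanishes at $x_1,\dots,x_n$. Let $k$ be the index given by Lemma~\ref{lem_zeros}, and write $\|\phi^{(k)}\|_\infty\leq\|P^{(k)}\|_\infty+\|g^{(k)}\|_\infty$. Using the first entry of the minimum for $P$ and the second for $g$, we find
\[
|g(0)|\leq|P(0)|+|\phi(0)|\leq|P(0)|+\frac{\|P^{(k)}\|_\infty}{k!}+e^{-\ell}A_0\frac{\|g^{(k)}\|_\infty}{A_k}.
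\]
By \eqref{poly}, each of the first two terms on the right is at most $(4e/\theta)^{n-1}\delta$. This proves Proposition~\ref{prop_1d}. \qed

\end{document}
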